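\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rD}{\mathrm{D}}
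\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Stability of Fourier-Mukai transforms]{Stability of Fourier-Mukai transforms on \\ the moduli space of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e bundle embeds the derived category of a curve into that of the moduli space of stable bundles of rank $r$ and fixed determinant of coprime degree. We prove that this embedding preserves and detects the semistability of every bundle of rank $\rho$, in every degree and on every curve of genus at least two, once $r > \rho^{2}(\rho+1)$. Consequently, moduli spaces of bundles on the curve are connected components of moduli spaces of sheaves on this Fano variety. We also show that a bound on $\rho$ is necessary.
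\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper studies whether the embedding of the derived category of a curve into that of its moduli space of vector bundles respects stability. The answer is yes for all bundles whose rank is small compared with the rank of the moduli problem, and no in general.

Let $X$ be a smooth projective curve of genus $g \ge 2$. Take coprime integers $0 < d < r$ and a line bundle $L$ of degree $d$. We write $\rM(r, L)$ for the moduli space of stable bundles of rank $r$ and determinant $L$, and $\Theta$ for the ample generator of its Picard group. A Poincar\'e bundle $\cE$ on $X \times \rM(r, L)$ defines the functor
\[
	\Phi_{\cE} : \rD^{b}(X) \to \rD^{b}(\rM(r, L)), \qquad A \mapsto Rq_{*}(\cE \otimes p^{*}A).
\]
Lee and Moon proved that it is always fully faithful (\cite[Theorem A]{LM22}), completing earlier work in \cite{Nar17, FK18, BM19}.

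\subsection{Preservation of semistability}

Let $A$ be a vector bundle of rank $\rho$ on $X$. The rank of the complex $\Phi_{\cE}(A)$ is
\[
	\chi_{A} := \chi(A \otimes E) = r\rho\,(\mu(A) - \mu_{0}), \qquad \mu_{0} := g - 1 - \frac{d}{r},
\]
where $E \in \rM(r, L)$. It is nonzero if $\rho < r$. We say that $\Phi_{\cE}(A)$ is \emph{(semi)stable} if, outside a closed subset of codimension at least two, it is a shift of a nonzero vector bundle which is slope (semi)stable with respect to $\Theta$. The definition thus includes a vanishing statement: $\rH^{0}(A \otimes E)$ and $\rH^{1}(A \otimes E)$ are simultaneously nonzero only in codimension at least two.

\begin{theoremletter}\label{thm:main}
Suppose that $r > \rho^{2}(\rho+1)$. A vector bundle $A$ of rank $\rho$ and arbitrary degree is semistable if and only if $\Phi_{\cE}(A)$ is semistable.
\end{theoremletter}

The cohomology sheaves of $\Phi_{\cE}(A)$ are known as generalized Picard sheaves, and their stability has been studied for a long time. Kempf and Ein-Lazarsfeld proved the stability of Picard bundles on the Jacobian (\cite{Kem90, EL92}). On $\rM(r, L)$, Biswas, Brambila-Paz, G\'omez and Newstead treated line bundles $A$ of large degree by means of the Hecke correspondence (\cite{BBGN02}). Biswas, Brambila-Paz and Newstead studied the stability and the deformations for $A$ of higher rank (\cite{BBN06, BBN}). The basic case in these works is $\mu(A) - \mu_{0} > g - 1$, where $\rH^{1}(A \otimes E)$ vanishes for every $E$.

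When $\mu(A)$ is close to $\mu_{0}$, the cohomology of $A \otimes E$ is not known in advance even for a general $E$. Raynaud showed that a semistable bundle can have unexpected sections after a general twist (\cite{Ray82}). For $\chi_{A} = 0$, this is the problem of base points of theta linear systems, for which we refer to \cite{PR03, LB26}. Theorem \ref{thm:main} covers all slopes and all semistable bundles, including the special ones. It is a consequence of the following statement, in which the genus does not appear.

\begin{theoremletter}\label{thm:effective}
Let $A$ be a semistable bundle of rank $\rho$. Assume one of the following:
\begin{enumerate}
\item $|\chi_{A}| \ge \rho^{2}$, that is, $|\mu(A) - \mu_{0}| \ge \rho/r$;
\item $r|\chi_{A}| > \rho^{2}(|\chi_{A}| + \rho)$.
\end{enumerate}
Then $\Phi_{\cE}(A)$ is semistable. It is stable if $(\rho, \deg A) = 1$, or if $A$ is stable and {\rm (1)} holds.
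\end{theoremletter}

As in \cite{BBGN02}, we restrict a subsheaf to Hecke cycles and evaluate it at a point of $X$ in order to produce a subbundle of $A$. This works directly under condition (1). The new ingredient for (2) is arithmetic. Every subsheaf of a Picard sheaf has the numerical invariants of the transform of an \emph{integral} class on $X$. We carry a destabilizing subsheaf through the moduli spaces of degrees $d+1, d+2, \dots$ by Hecke modifications. At each step, the possible loss of slope is too small to be realized by an integral class. So the subsheaf remains destabilizing until condition (1) is reached.

\subsection{Moduli spaces of sheaves}

Theorem \ref{thm:effective} and the full faithfulness of $\Phi_{\cE}$ determine entire components of moduli spaces of sheaves on $\rM(r, L)$. For the locally free case, compare \cite{BBN06, BBN}.

\begin{theoremletter}\label{thm:component}
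Let $(\rho, e) = 1$. Suppose that bundles of rank $\rho$ and degree $e$ have $\chi_{A} < 0$ and satisfy {\rm (1)} or {\rm (2)} of Theorem \ref{thm:effective}. Then $A \mapsto \Phi_{\cE}(A)[1]$ is an isomorphism from $\rM(\rho, e)$ onto a connected component of the Gieseker moduli space of torsion free sheaves on $\rM(r, L)$.
\end{theoremletter}

\subsection{The bound on the rank}

Let $0 < \ell < r$ be the inverse of $d$ modulo $r$.

\begin{theoremletter}\label{thm:example}
If $\ell \ge 2$, then on every curve $X$ there is a stable bundle $A$ of rank $r + \ell$ with $\chi_{A} = 1$ such that $\Phi_{\cE}(A)$ is not semistable.
\end{theoremletter}

So the conclusion of Theorem \ref{thm:main} can fail already for $\rho = r + 2$. We expect this example to show the true order of the bound.

\begin{conjecture}\label{conj:linear}
The conclusion of Theorem \ref{thm:main} holds for all $\rho < r$.
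\end{conjecture}

Our results fall short of Conjecture \ref{conj:linear}, as the bound we prove is cubic. They also do not cover $\chi_{A} = 0$. In particular, they do not settle the questions on the very ampleness of $\Theta$ and on Ulrich bundles raised in \cite[Section 10]{LM22}.

\subsection{Structure of the paper}

Section \ref{sec:Hecke} collects the facts we need about Hecke lines. In Section \ref{sec:subsheaves}, we attach an integral class on $X$ to a subsheaf of a Picard sheaf. Section \ref{sec:smalllevel} shows that subsheaves of small level come from subbundles. Section \ref{sec:degree} compares moduli spaces of consecutive degrees. The four theorems are proved in the last three sections.

\subsection*{Conventions}

The base field is $\CC$. The projections from a product $X \times Y$ are $p$ and $q$, and $\omega$ is the canonical bundle of $X$. We denote by $\rM(\rho, e)$ the moduli space of semistable bundles of rank $\rho$ and degree $e$, and by $\mu_{\max}(A)$ the largest slope of a subbundle of $A$. The projective space $\PP(W)$ parametrizes one-dimensional quotients of $W$.


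\section{Hecke lines and semistability}\label{sec:Hecke}

Our argument passes through degrees which are not coprime to $r$, so we work on moduli stacks. For a line bundle $\Lambda$ of any degree, let $\cM_{\Lambda}$ be the stack of stable bundles $E$ of rank $r$ with an isomorphism $\det E \cong \Lambda$. We exclude the case where $g = r = 2$ and $\deg \Lambda$ is even, which will not occur. Then the complement of $\cM_{\Lambda}$ in the stack of all bundles with determinant $\Lambda$ has codimension at least two.

We keep the notation $\cE$ for the universal bundle and $\Phi_{\cE}$ for the associated functor. Put
\[
	\chi_{\Lambda} := \deg \Lambda + r(1-g), \qquad \cL := \det \Phi_{\cE}(\cO_{X})^{-1}.
\]
The Picard group of $\cM_{\Lambda}$ is freely generated by $\cL$ (\cite{DN89, BL94}). The group of $r$-th roots of unity acts on every sheaf on $\cM_{\Lambda}$. It has weight one on $\cE$, and hence weight $\chi_{\Lambda}$ on $\cL^{-1}$.

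\subsection{Hecke lines}

The following curves go back to Narasimhan and Ramanan (\cite{NR78}).

\begin{definition}\label{def:Hecke}
Take a point $x \in X$, a rank $r$ bundle $F$ with determinant $\Lambda(x)$, and a line $C \subset \PP(F_{x})$. The exact sequence
\begin{equation}\label{eqn:Hecke}
	0 \to \cE_{C} \to F \boxtimes \cO_{C} \to \cO_{x} \boxtimes \cO_{C}(1) \to 0
\end{equation}
defines a family of bundles $E_{y} \subset F$, $y \in C$, with determinant $\Lambda$. We call $C$ a \emph{Hecke line at $x$}.
\end{definition}

Hecke lines at $x$ with a marked point form a flag bundle over the stack of bundles, whose fiber over $E$ parametrizes a line contained in a hyperplane of $E_{x}$. Thus, a general Hecke line avoids any given closed substack of codimension at least two. In particular, it lies in $\cM_{\Lambda}$. Moreover, any given exact sequence of coherent sheaves stays exact on a general Hecke line.

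The tangent vector of $C$ at $E$ is the class of the polar part $N/t$, where $t$ is a local coordinate at $x$ and $N \in \End(E_{x})$ is nilpotent of rank one. Every such $N$ occurs.

For a bundle $A$ of rank $\rho$, the sequence \eqref{eqn:Hecke} gives an exact triangle
\begin{equation}\label{eqn:triangle}
	\Phi_{\cE}(A)|_{C} \to R\Gamma(A \otimes F) \otimes \cO_{C} \to A_{x} \otimes \cO_{C}(1).
\end{equation}
Therefore $\cL \cdot C = 1$ and $\det \Phi_{\cE}(A) \cong \cL^{-\rho}$.

We define the degree of a coherent sheaf on $\cM_{\Lambda}$ as its degree on a general Hecke line. Slopes and semistability refer to this degree. A nonzero effective divisor has positive degree, because Hecke lines form a covering family and regular functions on $\cM_{\Lambda}$ are constant.

\begin{remark}\label{rmk:gerbe}
The map $\cM_{L} \to \rM(r, L)$ is a gerbe, and the universal bundle is the pull-back of a Poincar\'e bundle up to a twist by a line bundle. Since the Picard number is one, the (semi)stability of $\Phi_{\cE}(A)$ has the same meaning on $\cM_{L}$ and on $\rM(r, L)$.
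\end{remark}

\subsection{Level structures}

For $z \in X$ and $m \ge 1$, let $\cM_{\Lambda}^{mz}$ parametrize $E \in \cM_{\Lambda}$ together with a trivialization of $E|_{mz}$, compatible with a fixed trivialization of $\Lambda|_{mz}$. It is a principal $\SL_{r}(\cO_{mz})$-bundle over $\cM_{\Lambda}$.

The members of a Hecke line at $x \ne z$ are all identified with $F$ near $z$. So a trivialization of $F|_{mz}$ lifts the line to $\cM_{\Lambda}^{mz}$. For a fixed $x$, these lifts define degree and semistability on $\cM_{\Lambda}^{mz}$.

\begin{lemma}\label{lem:pullback}
The pull-back to $\cM_{\Lambda}^{mz}$ of a semistable torsion free sheaf on $\cM_{\Lambda}$ is semistable of the same slope.
\end{lemma}

\begin{proof}
The slopes of subsheaves of the pull-back are bounded above in terms of its splitting type on a general line. Hence there is a unique maximal subsheaf of maximal slope. The group $\SL_{r}(\cO_{mz})$ preserves the family of lifted lines, so it preserves this subsheaf. The subsheaf therefore descends to $\cM_{\Lambda}$, where it must be the whole sheaf.
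\end{proof}

\begin{lemma}\label{lem:constant}
Let $\varphi$ be a rational map from $\cM_{\Lambda}^{z}$ to a variety. Suppose that for every $x \ne z$, $\varphi$ is constant on a general lifted Hecke line at $x$. Then $\varphi$ is constant.
\end{lemma}

\begin{proof}
The cotangent space of $\cM_{\Lambda}^{z}$ at a point over $E$ is $\rH^{0}(\End_{0}(E) \otimes \omega(z))$, where $\End_{0}$ denotes the traceless part. By the hypothesis, a covector pulled back by $\varphi$ is orthogonal to all nilpotent endomorphisms of rank one at every $x \ne z$. These span $\End_{0}(E_{x})$, so the covector is zero. Thus $d\varphi = 0$.
\end{proof}


\section{Subsheaves of Picard sheaves}\label{sec:subsheaves}

Until the end of Section \ref{sec:degree}, $A$ is an arbitrary vector bundle of rank $\rho$. Let
\[
	\cW_{\Lambda}(A) := q_{*}(\cE \otimes p^{*}A).
\]
This is a torsion free sheaf of weight one on $\cM_{\Lambda}$. Its fiber at a general $E$ is $\rH^{0}(A \otimes E) = \Hom(E^{*}, A)$.

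\begin{definition}
The \emph{level} of a subsheaf $\cV \subset \cW_{\Lambda}(A)$ is the integer $a$ such that $\det \cV \cong \cL^{-a}$.
\end{definition}

For a general $E$, a point $z \in X$ and a vector $v \in E_{z}^{*}$, we write
\[
	\cV(v) := \{f(v) \;|\; f \in \cV|_{E}\} \subset A_{z}.
\]

\begin{lemma}\label{lem:evaluation}
Let $\cV \subset \cW_{\Lambda}(A)$ be a nonzero subsheaf of level $a$. For any $z$ and a general pair $(E, v)$, we have $\dim \cV(v) \le a$. In particular, $a \ge 1$.
\end{lemma}

\begin{proof}
Let $h = \rk \cV$ and let $C \subset \PP(F_{z})$ be a general Hecke line at $z$. By \eqref{eqn:triangle}, $\cV|_{C}$ is a subsheaf of $\rH^{0}(A \otimes F) \otimes \cO_{C}$. So it is a sum of $h$ line bundles of nonpositive degree, with total degree $-a$. At least $h - a$ of them are trivial. A trivial summand is generated by a constant element of $\rH^{0}(A \otimes F)$, which lies in $\rH^{0}(A \otimes E_{y})$ for every $y \in C$.

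Take general points $y_{0}, y_{1} \in C$. Put $E = E_{y_{0}}$, and let $v$ be the composition of $E_{z} \to F_{z}$ with $y_{1} : F_{z} \to \CC$. The pair $(E, v)$ is general, and all the constant elements vanish on $v$. This proves the inequality. Since $\cV(v) \ne 0$ for a general $z$, we have $a \ge 1$.
\end{proof}

\begin{lemma}\label{lem:totallevel}
The level of $\cW_{\Lambda}(A)$ is $\rho - \deg R^{1}q_{*}(\cE \otimes p^{*}A)$. It is at most $\rho$.
\end{lemma}

\begin{proof}
The equality follows from $\det \Phi_{\cE}(A) \cong \cL^{-\rho}$. By \eqref{eqn:triangle}, the restriction of $R^{1}q_{*}(\cE \otimes p^{*}A)$ to a general Hecke line is an extension of a trivial bundle by a quotient of $A_{x} \otimes \cO_{C}(1)$. So its degree is nonnegative.
\end{proof}

The next observation is the source of the integrality in our argument.

\begin{lemma}\label{lem:class}
Let $\cV \subset \cW_{\Lambda}(A)$ have rank $h$ and level $a$. There is an integer $e$ such that
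\begin{equation}\label{eqn:class}
	h = re + a\chi_{\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
The $r$-th roots of unity act on $\det \cV$ with weight $h$, and on $\cL^{-a}$ with weight $a\chi_{\Lambda}$. These weights agree modulo $r$.
\end{proof}

By Riemann-Roch, $h$ and $\cL^{-a}$ are the rank and the determinant of the transform of a bundle of rank $a$ and degree $e$. This suggests the following definition.

\begin{definition}
The \emph{virtual slope} of a nonzero subsheaf $\cV \subset \cW_{\Lambda}(A)$ is
\[
	\nu(\cV) := \frac{e}{a} = \frac{1}{r}\left(\frac{h}{a} - \chi_{\Lambda}\right).
\]
If $\cW_{\Lambda}(A) \ne 0$, let $\nu_{\Lambda}(A)$ be the virtual slope of its maximal destabilizing subsheaf.
\end{definition}

The virtual slope is an increasing function of the slope $-a/h$ of $\cV$. Hence $\nu(\cV) \le \nu_{\Lambda}(A)$ for all $\cV$. Note that a bundle $B$ on $X$ satisfies the parallel formula
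\begin{equation}\label{eqn:slope}
	\mu(B) = \frac{1}{r}\left(\frac{\chi(B \otimes E)}{\rk B} - \chi_{\Lambda}\right).
\end{equation}

Let $n = \rk \cW_{\Lambda}(A) > 0$. By Lemma \ref{lem:totallevel}, the rank $h$ and the level $a$ of the maximal destabilizing subsheaf satisfy
\begin{equation}\label{eqn:bounds}
	\frac{a}{h} \le \frac{\rho}{n}, \qquad a \le \rho, \qquad \frac{a^{2}}{h} \le \frac{\rho^{2}}{n}.
\end{equation}


\section{Subsheaves of small level}\label{sec:smalllevel}

In this section, we show that the virtual slope is bounded by the slope of an actual subbundle when the level is small compared with the rank.

\begin{proposition}\label{prop:subbundle}
Let $\cV \subset \cW_{\Lambda}(A)$ be a semistable subsheaf of rank $h$ and level $a$, with $a^{2} < h$. Then there is a subbundle $0 \ne B \subset A$ such that
\begin{enumerate}
\item $\rk B \le a$ and $\cV \subset \cW_{\Lambda}(B)$;
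\item $\rH^{1}(B \otimes E) = 0$ for a general $E \in \cM_{\Lambda}$;
\item $\nu(\cV) \le \mu(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\textbf{Step 1.} Fix a general $z \in X$. On $\cM_{\Lambda}^{z}$, let $v \in E_{z}^{*}$ be the first vector of the dual frame. Evaluation on $v$ is a morphism from the pull-back of $\cV$ to $A_{z} \otimes \cO$. Let $\cI$ be its image. By Lemma \ref{lem:evaluation}, $\rk \cI \le a$. By Lemma \ref{lem:pullback}, for Hecke lines at any $x \ne z$,
\[
	\deg \cI \ge -\frac{a}{h}\rk \cI \ge -\frac{a^{2}}{h} > -1.
\]
So on a general lifted Hecke line, $\cI$ is a subsheaf of a trivial bundle of nonnegative degree. It is therefore a constant subbundle. Lemma \ref{lem:constant} shows that the subspace $B_{z} := \cV(v) \subset A_{z}$ does not depend on the general pair $(E, v)$.

Now consider the image of $q^{*}\cV \otimes \cE^{*} \to p^{*}A$ on $X \times \cM_{\Lambda}$. At a general point $(z, E)$, it is the span of the subspaces $\cV(v)$, which is $B_{z}$. As this is independent of $E$, the saturation of the image is $p^{*}B$ for a subbundle $B \subset A$. This gives Item (1).

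\textbf{Step 2.} Let $E$ be general. Then $h^{0}(B \otimes E)$ is constant near $E$, so each $f \in \Hom(E^{*}, B)$ extends along every first order deformation of $E$ with fixed determinant. Take
\[
	\psi \in \Hom(B, E^{*} \otimes \omega) = \rH^{1}(B \otimes E)^{*}.
\]
The vanishing of the obstruction means that $\psi \circ f$ is orthogonal to $\rH^{1}(\End_{0}(E^{*}))$ under Serre duality. Thus $\psi \circ f$ is the identity of $E^{*}$ multiplied by a one-form.

It follows that $\psi(f(v)) \in \CC v \otimes \omega_{z}$ for all $f$ and $v$. By Step 1, $\psi(B_{z}) \subset \CC v \otimes \omega_{z}$ for every general $v \in E_{z}^{*}$. Since $r \ge 2$, we obtain $\psi(B_{z}) = 0$. As $z$ is general, $\psi = 0$. This proves Item (2).

\textbf{Step 3.} By Items (1) and (2), $h \le h^{0}(B \otimes E) = \chi(B \otimes E)$ and $a \ge \rk B$. Hence $h/a \le \chi(B \otimes E)/\rk B$, and Item (3) follows from \eqref{eqn:slope}.
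\end{proof}

\begin{corollary}\label{cor:largerank}
If $\rk \cW_{\Lambda}(A) > \rho^{2}$, then $\nu_{\Lambda}(A) \le \mu_{\max}(A)$.
\end{corollary}

\begin{proof}
By \eqref{eqn:bounds}, Proposition \ref{prop:subbundle} applies to the maximal destabilizing subsheaf.
\end{proof}


\section{Changing the degree}\label{sec:degree}

In this section we assume $r \ge 3$, so that $\cM_{\Lambda}$ is available in every degree. Fix a point $z \in X$.

\subsection{Transport of a subsheaf}

Let $\cV \subset \cW_{\Lambda}(A)$ be a nonzero subsheaf. For a general $F \in \cM_{\Lambda(z)}$ and a general $y \in \PP(F_{z})$, the kernel $E_{y}$ of $y : F \to \CC$ is a general point of $\cM_{\Lambda}$. We have inclusions
\[
	\cV|_{E_{y}} \subset \rH^{0}(A \otimes E_{y}) \subset \rH^{0}(A \otimes F).
\]
Let $\cV^{+} \subset \cW_{\Lambda(z)}(A)$ be the saturated subsheaf whose fiber at a general $F$ is the span of these subspaces for general $y$.

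\begin{lemma}\label{lem:span}
If $\cV$ is semistable, then the slope of $\cV^{+}$ is at least the slope of $\cV$.
\end{lemma}

\begin{proof}
On $\cM_{\Lambda(z)}^{z}$, the fiber $F_{z}$ is identified with $\CC^{r}$. So each $y \in \PP(\CC^{r})$ defines a map
\[
	\pi_{y} : \cM_{\Lambda(z)}^{z} \dashrightarrow \cM_{\Lambda}, \qquad F \mapsto E_{y}.
\]
It is defined and smooth outside codimension two. It sends lifted Hecke lines at $x \ne z$ to Hecke lines at $x$, because modifications at different points commute.

We claim that $\pi_{y}^{*}\cV$ is semistable. Using the action of $\SL_{r}$, we may assume that $y$ is the first coordinate. Let $t$ be a local coordinate at $z$. A trivialization $(s_{1}, \dots, s_{r})$ of $E|_{2z}$ determines the bundle $F \supset E$ which is generated near $z$ by $s_{1}/t, s_{2}, \dots, s_{r}$. It also determines the frame of $F_{z}$ formed by these elements. This is a dominant map
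\[
	\sigma : \cM_{\Lambda}^{2z} \dashrightarrow \cM_{\Lambda(z)}^{z},
\]
again defined and smooth outside codimension two. It sends general lifted Hecke lines to general lifted Hecke lines, and $\pi_{y} \circ \sigma$ is the natural projection. By Lemma \ref{lem:pullback}, $\sigma^{*}\pi_{y}^{*}\cV$ is semistable. A destabilizing subsheaf of $\pi_{y}^{*}\cV$ would pull back to a destabilizing subsheaf, so the claim follows.

For sufficiently many general $y_{1}, \dots, y_{k}$, the natural morphism from $\bigoplus_{i}\pi_{y_{i}}^{*}\cV$ to the pull-back of $\cV^{+}$ is generically surjective. Its source is semistable and has the same slope as $\cV$. This proves the lemma.
\end{proof}

\subsection{Monotonicity of the virtual slope}

Since $\chi_{\Lambda(z)} = \chi_{\Lambda} + 1$, Lemma \ref{lem:span} only says that $\nu(\cV^{+}) \ge \nu(\cV) - 1/r$. The integrality in Lemma \ref{lem:class} removes the error term.

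\begin{proposition}\label{prop:monotone}
Let $n = \rk \cW_{\Lambda}(A)$. If $rn > \rho^{2}(n + \rho)$, then $\nu_{\Lambda(z)}(A) \ge \nu_{\Lambda}(A)$.
\end{proposition}

\begin{proof}
Let $\cV$ be the maximal destabilizing subsheaf of $\cW_{\Lambda}(A)$. Denote the invariants of $\cV$ and $\cV^{+}$ in Lemma \ref{lem:class} by $(h, a, e)$ and $(h^{+}, a^{+}, e^{+})$. Then
\[
	h + a = re + a\chi_{\Lambda(z)}, \qquad h^{+} = re^{+} + a^{+}\chi_{\Lambda(z)}.
\]
Lemma \ref{lem:span} gives $a^{+} \le h^{+}a/h$. Therefore
\begin{equation}\label{eqn:determinant}
	r(ae^{+} - a^{+}e) = ah^{+} - a^{+}(h + a) \ge -\frac{a^{2}}{h}\,h^{+}.
\end{equation}
Moreover, $h^{+} \le h^{0}(A \otimes F) \le h^{0}(A \otimes E_{y}) + \rho = n + \rho$. Together with \eqref{eqn:bounds}, this yields
\[
	\frac{a^{2}}{h}\,h^{+} \le \frac{\rho^{2}(n + \rho)}{n} < r.
\]
So the left hand side of \eqref{eqn:determinant} is a multiple of $r$ which is greater than $-r$. Hence it is nonnegative, and $\nu(\cV^{+}) = e^{+}/a^{+} \ge e/a = \nu(\cV)$.
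\end{proof}

\begin{theorem}\label{thm:slopebound}
Let $A$ be any vector bundle of rank $\rho$, and let $n = \rk \cW_{\Lambda}(A)$. If $rn > \rho^{2}(n + \rho)$, then $\nu_{\Lambda}(A) \le \mu_{\max}(A)$.
\end{theorem}

\begin{proof}
Let $n_{j} = \rk \cW_{\Lambda(jz)}(A)$. This sequence is nondecreasing because $\rH^{0}(A \otimes E_{y}) \subset \rH^{0}(A \otimes F)$, and it is unbounded by Riemann-Roch. The hypothesis reads $r > \rho^{2}(1 + \rho/n)$, so it holds for every $n_{j}$ with $j \ge 0$. Choose $j$ such that $n_{j} > \rho^{2}$. By Proposition \ref{prop:monotone} and Corollary \ref{cor:largerank},
\[
	\nu_{\Lambda}(A) \le \nu_{\Lambda(z)}(A) \le \cdots \le \nu_{\Lambda(jz)}(A) \le \mu_{\max}(A). \qedhere
\]
\end{proof}


\section{Preservation of semistability}\label{sec:proofs}

In this section, we prove Theorems \ref{thm:main} and \ref{thm:effective}. Relative Serre duality gives
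\[
	\Phi_{\cE}(A)^{\vee} \cong \Phi_{\cE^{*}}(A^{*} \otimes \omega)[1],
\]
and $\cE^{*}$ is the universal bundle for the determinant $L^{*}$. This operation changes the sign of $\chi_{A}$ and preserves (semi)stability on both sides. So we may work on $\cM_{\Lambda}$, with $\Lambda = L$ or $L^{*}$, and assume that $\chi := \chi_{A} > 0$. We write
\[
	\cW = \cW_{\Lambda}(A), \qquad R^{1} = R^{1}q_{*}(\cE \otimes p^{*}A), \qquad n = \rk \cW \ge \chi.
\]

\begin{proof}[Proof of Theorem \ref{thm:effective}]
\textbf{Step 1.} We show that $\nu_{\Lambda}(A) \le \mu(A)$. Condition (2) forces $r > \rho^{2}$. If $r = 2$, then $\rho = 1$ and (1) holds as well. So under (2) we may assume $r \ge 3$, and the inequality follows from Theorem \ref{thm:slopebound} because $n \ge \chi$.

Now assume (1). Let $h$ and $a$ be the rank and the level of the maximal destabilizing subsheaf of $\cW$. By \eqref{eqn:bounds},
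\[
	\frac{a^{2}}{h} \le \frac{\rho^{2}}{n} \le \frac{\rho^{2}}{\chi} \le 1.
\]
If $a^{2} < h$, we apply Proposition \ref{prop:subbundle}. Otherwise equality holds throughout. Then $a = \rho$ and $h = \chi$, so $\nu_{\Lambda}(A) = \mu(A)$.

\textbf{Step 2.} Let $b$ be the level of $\cW$. By Step 1, $\nu(\cW) \le \mu(A)$, which means $n/b \le \chi/\rho$. On the other hand, $n \ge \chi$ and $b \le \rho$. Thus $n = \chi$ and $b = \rho$.

The first equality says that $R^{1}$ is a torsion sheaf. By Lemma \ref{lem:totallevel}, the second says that $\deg R^{1} = 0$. So $R^{1}$ is supported in codimension at least two. Finally, $\nu(\cW) = \mu(A) \ge \nu_{\Lambda}(A)$, so $\cW$ is semistable.

\textbf{Step 3.} Suppose that $\cW$ is not stable. Then it has a semistable subsheaf $\cV$ of rank $h < \chi$ with $\nu(\cV) = \mu(A)$. Its level is $a = \rho h/\chi < \rho$. By Lemma \ref{lem:class}, $\mu(A) = e/a$ for an integer $e$, so $(\rho, \deg A) \ne 1$.

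If (1) holds, then $a^{2}/h = a\rho/\chi < 1$. Proposition \ref{prop:subbundle} gives a subbundle $B$ with $\rk B \le a < \rho$ and $\mu(B) \ge \mu(A)$. So $A$ is not stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\rho < r$ and $(r, d) = 1$, we have $\chi \ge 1$. Then $r > \rho^{2}(\rho + 1)$ implies condition (2) of Theorem \ref{thm:effective}. So $\Phi_{\cE}(A)$ is semistable if $A$ is.

Conversely, suppose that $\Phi_{\cE}(A)$ is semistable. As $\chi > 0$, $R^{1}$ vanishes outside codimension two, and $\cW$ is semistable with $\nu(\cW) = \mu(A)$. Let $B \subset A$ be a subbundle with $\mu(B) \ge \mu(A)$. The subsheaf $\cW_{\Lambda}(B) \subset \cW$ has rank at least $\chi(B \otimes E) > 0$. Its level is at most $\rk B$ by Lemma \ref{lem:totallevel}. Therefore
\[
	\mu(B) \le \nu(\cW_{\Lambda}(B)) \le \nu(\cW) = \mu(A),
\]
and $A$ is semistable.
\end{proof}

\begin{remark}
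The proof of Theorem \ref{thm:effective} does not use $(r, d) = 1$. The statement holds on the stack $\cM_{\Lambda}$ for every $\Lambda$, apart from the case excluded in Section \ref{sec:Hecke}.
\end{remark}

\begin{remark}
If $A$ is stable, $(\rho, \deg A) \ne 1$ and only condition (2) holds, we do not know whether $\Phi_{\cE}(A)$ is stable. The difficulty is that $\cV^{+}$ could be the whole Picard sheaf for a proper subsheaf $\cV$ of the same slope.
\end{remark}


\section{Moduli spaces of sheaves on $\rM(r, L)$}\label{sec:moduli}

We return to the projective variety $\rM(r, L)$.

\begin{proof}[Proof of Theorem \ref{thm:component}]
Let $A \in \rM(\rho, e)$. The complex $\Phi_{\cE}(A)$ is represented by a morphism $K^{0} \to K^{1}$ of vector bundles. By Theorem \ref{thm:effective} and $\chi_{A} < 0$, this morphism is injective on fibers outside codimension two. So $P_{A} := \Phi_{\cE}(A)[1]$ is a sheaf of projective dimension at most one, which is locally free outside codimension two. A sheaf of projective dimension at most one has no associated point of codimension two or more. Hence $P_{A}$ is torsion free. It is slope stable by Theorem \ref{thm:effective}.

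Apply $\Phi_{\cE}[1]$ to a Poincar\'e bundle on $X \times \rM(\rho, e)$. We obtain a perfect complex on $\rM(r, L) \times \rM(\rho, e)$ whose derived restriction to each fiber over $\rM(\rho, e)$ is a sheaf. It is therefore a flat family of sheaves, and it defines a morphism $\varphi$ from $\rM(\rho, e)$ to the stable locus of the Gieseker moduli space.

By \cite[Theorem A]{LM22}, $\Ext^{i}(P_{A}, P_{A'}) \cong \Ext^{i}(A, A')$ for all $i$. The case $i = 0$ shows that $\varphi$ is injective. The case $i = 2$ shows that the Gieseker moduli space is smooth along the image. The case $i = 1$ shows that $d\varphi$ is bijective. Thus $\varphi$ is an open immersion. Since $\rM(\rho, e)$ is projective and connected, its image is a connected component.
\end{proof}

\begin{example}
Suppose that $\rho := r - \ell$ satisfies $\rho^{2}(\rho + 1) < r$. There is a unique degree $e$ for which $\chi_{A} = -1$, and it is coprime to $\rho$. Then $P_{A}$ has rank one. So for \emph{every} $A \in \rM(\rho, e)$, it is a twist of the ideal sheaf of the Brill-Noether locus
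\[
	Z_{A} = \{E \in \rM(r, L) \;|\; \rH^{0}(A \otimes E) \ne 0\}.
\]
This locus is nonempty, since $\Ext^{1}(P_{A}, P_{A}) \ne 0$ while line bundles on $\rM(r, L)$ are rigid. It is Cohen-Macaulay of codimension two, and as a scheme it determines $A$.
\end{example}


\section{A stable bundle with unstable transform}\label{sec:example}

We construct the bundle in Theorem \ref{thm:example} from a line in a moduli space of rank $\ell$ bundles. We record a bundle by its class $(\text{rank}, \text{degree})$, and we regard $\chi_{A}$ as a linear function $\chi$ of the class.

\begin{proof}[Proof of Theorem \ref{thm:example}]
\textbf{Step 1.} Since $\ell d \equiv 1$ modulo $r$, there is a class $w$ of rank $\ell$ with $\chi(w) = 1$. It is primitive. As $\ell \ge 2$, we can write $w = w_{1} + w_{2}$, where $w_{i} = (r_{i}, e_{i})$, $r_{i} > 0$ and $r_{1}e_{2} - r_{2}e_{1} = 1$.

Choose stable bundles $Y_{i}$ of class $w_{i}$. Every nonsplit extension of $Y_{2}$ by $Y_{1}$ is stable (\cite[Section 2]{Ram73}), and $\dim \Ext^{1}(Y_{2}, Y_{1}) = r_{1}r_{2}(g-1) + 1 \ge 2$. A pencil of extensions gives a family
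\[
	0 \to Y_{1} \boxtimes \cO(1) \to \cY \to Y_{2} \boxtimes \cO \to 0
\]
of stable bundles $\cY_{t}$ on $X \times \PP^{1}$. The induced map from $\PP^{1}$ to the moduli space is nonconstant. Indeed, the restriction of $\cY$ to $z \times \PP^{1}$ is $\cO(1)^{r_{1}} \oplus \cO^{r_{2}}$, which is not a twist of a trivial bundle.

Let $c = \chi(w_{2})$. Since $\mu(w_{2}) > \mu(w) > \mu_{0}$, we have $c \ge 1$. Also $\chi(w_{1}) = 1 - c$. Define
\[
	A := p_{*}(\cY \otimes q^{*}\cO(c-1)).
\]
It is an extension of $Y_{2}^{c}$ by $Y_{1}^{c+1}$, and it surjects onto every $\cY_{t}$. Its class is $u + w$, where $u = (c-1)w + w_{1}$. The classes $u$ and $w$ form a basis of the lattice, and $\chi(u) = 0$. So $u$ has rank $r$. Hence $\rk A = r + \ell$ and $\chi_{A} = 1$.

\textbf{Step 2.} We check that $A$ is stable. It embeds into a finite sum of the $\cY_{t}$, so its subbundles have slope at most $\mu(w)$. The fractions $\mu(A) < \mu(w)$ are Farey neighbors. Thus no rational number in $[\mu(A), \mu(w))$ has denominator less than $\rk A$.

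If $A$ were not stable, it would therefore contain a stable bundle $Y$ of slope $\mu(w)$. This bundle would map nontrivially, hence isomorphically, to $\cY_{t}$ for a general $t$. That contradicts Step 1.

\textbf{Step 3.} Suppose that $\Phi_{\cE}(A)$ is semistable. Then $\rH^{1}(A \otimes E) = 0$ outside codimension two, and $\cW_{L}(A)$ has rank one and level $r + \ell$. In particular, $\rH^{1}(\cY_{t} \otimes E) = 0$ for a general $E$.

On $\PP^{1} \times \cM_{L}$, represent the derived direct image of $\cY \otimes \cO(c-1) \otimes \cE$ along $X$ by a morphism $K^{0} \to K^{1}$ of vector bundles. It is generically surjective, and $\rk K^{0} = \rk K^{1} + 1$. The determinant of this complex has degree $\chi(w_{1}) + (c-1)\chi(w) = 0$ on $\PP^{1}$, so it is the pull-back of $\cL^{-\ell}$.

By Cramer's rule, the maximal minors define a nonzero morphism from this determinant to $\ker(K^{0} \to K^{1})$. Pushing forward to $\cM_{L}$, we obtain a nonzero morphism $\cL^{-\ell} \to \cW_{L}(A)$. So the level of $\cW_{L}(A)$ is at most $\ell$, a contradiction.
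\end{proof}

\begin{remark}
If $r - \ell \ge 2$, duality gives a similar example with $\chi_{A} = -1$ and rank $2r - \ell$. So for every $r \ge 3$ and every $d$, the conclusion of Theorem \ref{thm:main} fails for some $\rho < 2r$.
\end{remark}


\end{document}
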